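# The Fefferman–Stein theorem for degenerate Schrödinger operators with arbitrary nonnegative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=w^{-1}(-\operatorname{div}A\nabla+\mu)$, where $w$ is an $A_2$ weight, $A/w$ is a measurable, real symmetric, uniformly elliptic matrix, and $\mu$ is a nonnegative measure. We prove that an integrable function $f$ belongs to the Hardy space $H^1_L$ if and only if $\nabla L^{-1/2}f$ is integrable. No size, doubling or decay condition is imposed on $\mu$, and Dirichlet conditions on an arbitrary open set are allowed. The constants depend on neither the potential nor the open set.

## 1. Introduction

Let $d\ge1$ and $w\in A_2(\mathbb R^d)$. Write $dw=w\,dx$ and $L^p=L^p(\mathbb R^d,dw)$. Let $A$ be real, symmetric and measurable, with
$$\Lambda^{-1}w(x)|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda w(x)|\xi|^2 .$$
Let $D\subset\mathbb R^d$ be open, and let $\mu$ be a nonnegative Radon measure on $D$ that does not charge sets of zero $W^{1,2}_w$-capacity. For example, $d\mu=V\,dw$ with any $0\le V\in L^1_{\rm loc}(D,dw)$ is allowed. Let $L$ be the self-adjoint operator in $L^2(D,dw)$ defined by the form
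$$\int A\nabla u\cdot\nabla u\,dx+\int u^2\,d\mu,\qquad u\in W^{1,2}_{w,0}(D)\cap L^2(\mu).$$
Functions on $D$ are extended by zero. We write $L_0$ for the operator with $D=\mathbb R^d$ and $\mu=0$. Put
$$\mathcal M_Lf=\sup_{t>0}|e^{-tL}f|,\qquad H^1_L=\{f\in L^1(D,dw):\mathcal M_Lf\in L^1\},\qquad R_L=\nabla L^{-1/2}.$$
The Riesz transform $R_L$ is bounded on $L^2$. It is also of weak type $(1,1)$, as we check below, so it extends to $L^1(D,dw)$ by continuity.

**Theorem A.** *There is a constant $C$, depending only on $d$, $\Lambda$ and $[w]_{A_2}$, such that for every $f\in L^1(D,dw)$,*
$$C^{-1}\|\mathcal M_Lf\|_1\le\|f\|_1+\|R_Lf\|_1\le C\|\mathcal M_Lf\|_1 .$$
*In particular, $f\in H^1_L$ if and only if $R_Lf\in L^1$.*

By the Hahn–Banach theorem, every bounded functional on $H^1_L$ therefore has the form $f\mapsto\int(b_0f+b\cdot R_Lf)\,dw$ with $b_0$ and $b$ bounded. This extends the Fefferman–Stein decomposition of BMO.

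The second theorem removes the potential and the boundary. The operator $S=L_0^{1/2}L^{-1/2}$ is a contraction on $L^2$, and $R_L=R_{L_0}S$.

**Theorem B.** *The operator $S$ extends boundedly from $L^1(D,dw)$ to $L^1$, and*
$$\Big\|\sup_{t>0}\big|e^{-tL}f-e^{-tL_0}Sf\big|\Big\|_1\le C\|f\|_1,\qquad C=C(d,\Lambda,[w]_{A_2}).$$
*Consequently $f\in L^1(D,dw)$ belongs to $H^1_L$ if and only if $Sf$ belongs to the Coifman–Weiss space $H^1(\mathbb R^d,dw)$.*

### Previous results

For $L=-\Delta$, Theorem A is due to Stein–Weiss and Fefferman–Stein [FS]. Uchiyama [U] extended it to other systems of convolution operators.

For $L=-\Delta+V$, the right-hand inequality is known for all $V\ge0$ [HLMMY]. The left-hand inequality was known for special classes:

- reverse Hölder potentials [DZ1];
- compactly supported potentials in $L^q$ with $q>d/2$ [DP1], and more generally potentials with $\Delta^{-1}V\in L^\infty$ [DZ2];
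- potentials satisfying a local Kato condition and a decay condition on the semigroup, which covers every $V$ when $d=1$ [DP2].

Kania-Strojec and Preisner [KP] treat further model operators, including the Dirichlet Laplacian on $\mathbb R^d_+$, and note that no general Riesz characterization is known. The recent Dunkl analogue [H] still uses the hypotheses of [DP2].

For measurable coefficients, the Riesz characterizations in [HMM, YZ] require $R_Lf$ to lie in a Hardy space, rather than in $L^1$. Bui, Do and Trong [BDT] studied the operators above with $D=\mathbb R^d$ and $d\ge3$. They described the Hardy spaces by atoms, assuming a reverse doubling condition on $w$ and scale-invariant Kato and doubling conditions on the measure.

To our knowledge, Theorem A is new in each of these special cases:

1. $-\Delta+V$ with general $V\ge0$ and $d\ge2$;
2. the Dirichlet Laplacian on a general open set;
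3. $-\operatorname{div}A\nabla$ with measurable coefficients and $w=1$.

For $-\Delta+V$, the operator $S$ was used in [DZ2], and its $L^1$-boundedness for general $V$ is due to Dziubański [D]; see also [O]. The new part of Theorem B is the maximal estimate.

### Method

Theorem B follows from a resolvent identity (Section 3). Most of the work concerns $L_0$, for which the subharmonicity used by Stein and Weiss is unavailable.

In Section 4 we show that solutions of $\partial_t^2v=L_0v$ solve constant-coefficient equations at each scale, up to an error that is a Carleson measure. This uses subadditive matrices, a multiscale Poincaré inequality and oscillating test functions, all borrowed from homogenization theory; see [AKM].

In Section 5 we deduce a reverse Hölder inequality for almost nonnegative functions. The integration by parts on a sawtooth domain is in the manner of Kenig and Pipher [KeP].

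In Section 6 a $K$-functional argument passes from almost nonnegative functions to arbitrary ones.

## 2. Preliminaries

Implicit constants are *structural*: they depend only on $d,\Lambda,[w]_{A_2}$. We write
$$T_t=e^{-tL},\quad H_t=e^{-tL_0},\quad P_t=e^{-t\sqrt{L_0}},\quad R_0=R_{L_0},\quad \mathcal M_0=\mathcal M_{L_0}.$$
Suprema in $t$ may be taken over rational $t$. The centred Hardy–Littlewood maximal operator for $dw$ is $M$. Put
$$\|g\|_{q,E}=\Big(\frac1{w(E)}\int_E|g|^q\,dw\Big)^{1/q},\qquad \|g\|_E=\|g\|_{2,E},\qquad \langle g\rangle_E=\frac1{|E|}\int_Eg\,dx .$$
We use the same notation in $\mathbb R^{d+1}$, where $w(x)$ is again an $A_2$ weight. There $\nabla=\nabla_x$ and $\bar\nabla=(\nabla,\partial_t)$. A *solution* is a weak solution of $w\,\partial_t^2v+\operatorname{div}A\nabla v=0$ in $\mathbb R^{d+1}_+$.

We use the following known facts, in which $\gamma>0$ is structural.

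**(F1)** [FKS, HKM] We have $w(sB)\lesssim s^{2d}w(B)$ for balls $B\subset\mathbb R^d$ and $s\ge1$, and $w(\mathbb R^d)=\infty$. There are $0<q_0<1<q_1<2$ such that, on balls and cubes $B$ of diameter $r$,
$$\|g\|_{q_0,B}\lesssim\langle|g|\rangle_B\lesssim\|g\|_B,\qquad \inf_c\|v-c\|_B\lesssim r\|\nabla v\|_{q_1,B}.$$
One may take $c=0$ if $v\in W^{1,2}_{w,0}(B)$. These inequalities also hold in $\mathbb R^{d+1}$.

**(F2)** [FKS, HKM] If $v$ is a solution and $I$ is a ball of radius $r$ with $2I\Subset\mathbb R^{d+1}_+$, then
$$r\|\bar\nabla v\|_I\lesssim\inf_c\langle|v-c|\rangle_{2I},\qquad \operatorname*{osc}_{\varepsilon I}v\lesssim\varepsilon^\gamma r\|\bar\nabla v\|_I\quad(0<\varepsilon\le\tfrac12).$$
The first estimate combines Caccioppoli's inequality, local boundedness with exponent $q_0$, and (F1).

**(F3)** [St, DP3] We have $H_t1=1$. The kernel of $H_t$ is bounded above and below by Gaussians $C\,w(B(x,\sqrt t))^{-1}e^{-c|x-y|^2/t}$, with different constants. The kernel of $tL_0H_t$ has the same upper bound. For both kernels, the difference of the values at $(x,y)$ and $(x,y')$ is bounded by $(|y-y'|/\sqrt t)^\gamma$ times such a Gaussian when $|y-y'|\le\sqrt t$. In particular $\mathcal M_0g\lesssim Mg$.

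**(F4)** [DP3, Theorem 2] The space $H^1_{L_0}$ coincides, with equivalent norms, with the atomic space $H^1(\mathbb R^d,dw)$. Its atoms are supported in balls $B$, are bounded by $w(B)^{-1}$, and have $dw$-integral zero.

**(F5)** We have $0\le T_t\le H_t$, and $T_t$ is strongly continuous on $L^1(D,dw)$ [FOT]. Gaussian upper bounds extend to complex times in every sector $|\arg z|\le\theta<\pi/2$ [CCO]. With the lower bound in (F3), this gives
$$|T_zg|+|H_zg|\le CH_{C|z|}|g|\qquad(|\arg z|\le3\pi/8).$$

On a ball $B\subset\mathbb R^d$ of radius $r$, Caccioppoli's inequality reads
$$\|\nabla v\|_B\lesssim r^{-1}\inf_c\|v-c\|_{2B}+r\|L_0v\|_{2B},\tag{2.1}$$
where $L_0v$ is understood weakly. Combined with (F1) on subballs, it gives a weak reverse Hölder inequality for $|\nabla v|+r\sup_{2B}|L_0v|$. The exponent on the right of such an inequality can be lowered arbitrarily [HKM, Chapter 3]. Hence, for each $p>0$,
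$$\|\nabla v\|_B\le C_p\big(\|\nabla v\|_{p,2B}+r\sup_{2B}|L_0v|\big).\tag{2.2}$$

Subordination and (F3) give
$$P_t(x,y)\approx\frac{t}{(t+|x-y|)\,w(B(x,t+|x-y|))},\qquad|\partial_t^kP_t(x,y)|\le C_kt^{-k}P_t(x,y).\tag{2.3}$$
In particular $P_t|g|(x)\approx P_s|g|(y)$ whenever $s\approx t$ and $|x-y|\lesssim t$.

Fix from now on $p\in(0,1)$ with $\gamma p>2d(1-p)$, and define the subadditive functional
$$\mathcal C(b)=\int(\mathcal M_0b+|R_0b|)^p\,dw .$$

**Lemma 2.1.** *The operator $R_0$ is of weak type $(1,1)$, and $\|R_0f\|_1\lesssim\|\mathcal M_0f\|_1$ for $f\in L^1$. If $b\in L^1$ is supported in a ball $B$ and $\int b\,dw=0$, then*
$$\mathcal C(b)\lesssim\|b\|_1^p\,w(B)^{1-p}.\tag{2.4}$$

*Proof.* Let $B=B(y,r)$, and suppose first that $b\in L^2$ and $\|b\|_1=1$. Put $v=H_tb$. By (F3),
$$|v(x)|+t|L_0v(x)|\lesssim(r/\sqrt t)^\gamma\,w(B(y,\sqrt t))^{-1}e^{-c|x-y|^2/t}$$
if $|x-y|\ge2r$ or $t\ge r^2$. Let $\rho=|x-y|\ge4r$. For $t\le\rho^2$ use (2.1), and for $t>\rho^2$ use $\|\nabla v\|_2^2\lesssim\|v\|_2\|L_0v\|_2$. In both cases
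$$\|\nabla v\|_{B(x,\rho/8)}\lesssim t^{-1/2}(r/\sqrt t)^\gamma e^{-c\rho^2/t}\,w(B(y,\rho))^{-1}.$$
Since $R_0b=\pi^{-1/2}\int_0^\infty\nabla H_tb\,t^{-1/2}dt$, we get
$$\mathcal M_0b(x)+\|R_0b\|_{B(x,\rho/8)}\lesssim(r/\rho)^\gamma\,w(B(y,\rho))^{-1}.$$
Thus $\int_{(4B)^c}|R_0b|\,dw\lesssim1$. Weak type $(1,1)$ follows from the Calderón–Zygmund decomposition, and the second assertion follows from (F4) and $L^2$-boundedness.

In (2.4), the annulus $2^{j+1}B\setminus2^jB$ with $j\ge2$ contributes at most $C2^{-j\gamma p}w(2^jB)^{1-p}$. These terms sum to $Cw(B)^{1-p}$ by the choice of $p$. Kolmogorov's inequality handles $4B$. Approximation and Fatou's lemma remove the assumption $b\in L^2$. ∎

For later use, Kolmogorov's inequality gives, for every ball $B$,
$$\|R_0g\|_{p,B}\lesssim\|g\|_1/w(B).\tag{2.5}$$
Also, for $g\in L^2$ the field $R_0g$ is an $L^2$-limit of gradients. By Poincaré's inequality, $R_0g=\nabla v$ for some $v\in W^{1,2}_{w,\rm loc}$. If $g$ is in the domain of $\sqrt{L_0}$, then $L_0v=\sqrt{L_0}\,g$ weakly.

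**Lemma 2.2.** *For $g\in L^2$ and $B=B(x,t)$,*
$$\|R_0P_tg\|_B\lesssim\|R_0g\|_{p,2B}+P_t|g|(x).$$

*Proof.* Put $N=P_t|g|(x)$. We have $R_0P_tg=\nabla v$ with $|L_0v|=|\partial_tP_tg|\lesssim N/t$ on $2B$. By (2.2), it suffices to prove $\|R_0(I-P_t)g\|_{p,2B}\lesssim N$.

For the part $g1_{8B}$ this follows from (2.5). For $g_2=g1_{(8B)^c}$, write $R_0(P_\delta-P_t)g_2=\nabla v_\delta$, where
$$v_\delta=\int_\delta^tP_sg_2\,ds,\qquad L_0v_\delta=\big[\partial_sP_sg_2\big]_{s=\delta}^{s=t}.$$
On $4B$ we have $P_s|g_2|\lesssim(s/t)N$ for $s\le t$, by (2.3). So $|v_\delta|+t^2|L_0v_\delta|\lesssim tN$ there. Apply (2.1) on $2B$ and let $\delta\to0$. ∎

## 3. Proof of Theorem B

Let $G_\zeta=(\zeta+L)^{-1}1_D$ and $G^0_\zeta=(\zeta+L_0)^{-1}$. For $r>0$, the operator $G^0_r-G_r$ preserves positivity. Put $\kappa_r=1-rG_r1\in[0,1]$. By symmetry and $H_t1=1$,
$$\|(G_r^0-G_r)g\|_1=\frac1r\int g\,\kappa_r\,dw\qquad(g\ge0).\tag{3.1}$$
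For $0<c\le\frac12$, domination and the resolvent identity give
$$crG^0_{cr}\kappa_r\le1-cr^2G_{cr}G_r1=\frac{\kappa_{cr}-c\kappa_r}{1-c}\le2\kappa_{cr}.\tag{3.2}$$

Let $\zeta=\zeta_\pm(r)=re^{\pm3\pi i/4}$. Write the resolvents as Laplace transforms along the ray $\arg z=\mp3\pi/8$. Then (F5) gives $|G_\zeta g|+|G^0_\zeta g|\lesssim G^0_{cr}|g|$ for a structural $c\le\frac12$. The resolvent identity also gives
$$G^0_\zeta-G_\zeta=\big(I+(r-\zeta)G^0_\zeta\big)\,(G_r^0-G_r)\,\big(I+(r-\zeta)G_\zeta\big).$$
The first factor is uniformly bounded on $L^1$. So if $|u|\le v$, then (3.1) and (3.2) imply
$$\|(G^0_\zeta-G_\zeta)u\|_1\lesssim\frac1r\int(v+crG^0_{cr}v)\,\kappa_r\,dw\lesssim\frac1r\int v\,(\kappa_r+\kappa_{cr})\,dw.\tag{3.3}$$

Let $f\in L^1\cap L^2$ vanish outside $D$, and let $\delta>0$. Put
$$u=(L+\delta)^{-1/2}f,\qquad v=(L+\delta)^{-1/2}|f|,\qquad f_\delta=L^{1/2}u .$$
Then $|u|\le v\in L^1$ and $Sf_\delta=L_0^{1/2}u$. Apply Cauchy's formula to $\sqrt z\,e^{-tz}$ on the boundary of the sector $|\arg z|<\pi/4$, for both $L$ and $L_0$. Since $|e^{-tz}|\le1$ there, we obtain a bound that does not involve $t$:
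$$|T_tf_\delta-H_tSf_\delta|\le\sum_\pm\int_0^\infty\sqrt r\,\big|(G^0_{\zeta_\pm(r)}-G_{\zeta_\pm(r)})u\big|\,dr .$$
By (3.3), the $L^1$ norm of the right side is at most a constant times
$$\int_0^\infty r^{-1/2}\!\int v\kappa_r\,dw\,dr=\Gamma(\tfrac32)\int_0^\infty t^{-3/2}\!\int(v-T_tv)\,dw\,dt.\tag{3.4}$$

The function $n(s)=\|T_s|f|\|_1$ is nonincreasing, and $v=\pi^{-1/2}\int_0^\infty e^{-\delta s}s^{-1/2}T_s|f|\,ds$. So (3.4) is at most
$$\frac12\int_0^\infty\!\!\int_0^\infty\frac{n(s)-n(s+t)}{s^{1/2}\,t^{3/2}}\,dt\,ds=\int_0^\infty\Big(\int_0^\sigma\frac{ds}{\sqrt{s(\sigma-s)}}\Big)(-dn(\sigma))\le\pi\|f\|_1 .$$

As $\delta\to0$, we have $f_\delta\to f$ and $Sf_\delta\to Sf$ in $L^2$. Pass to the limit for finitely many $t$, and then exhaust the rationals. This proves the maximal estimate for $f\in L^1\cap L^2$. Letting $t\to0$ gives $\|f-Sf\|_1\lesssim\|f\|_1$. Both estimates extend to $L^1(D,dw)$ by density, and (F4) gives the last assertion. ∎

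By Lemma 2.1, it follows that $R_L=R_0S$ is of weak type $(1,1)$.

## 4. Solutions are almost harmonic

Let $Q\subset\mathbb R^d$ be a cube of side $s_Q$, and put $w_Q=\langle w\rangle_Q$. For $\xi\in\mathbb R^d$, let $\ell_{Q,\xi}$ minimize $\int_QA\nabla\ell\cdot\nabla\ell\,dx$ over $\xi\cdot x+W^{1,2}_{w,0}(Q)$. Write the minimum as $w(Q)\,a_Q\xi\cdot\xi$, with $a_Q$ symmetric. Then $A\nabla\ell_{Q,\xi}$ is divergence free in $Q$, and
$$\langle\nabla\ell_{Q,\xi}\rangle_Q=\xi,\qquad\langle A\nabla\ell_{Q,\xi}\rangle_Q=w_Qa_Q\xi .$$
We have $a_Q\xi\cdot\xi\approx|\xi|^2$. The upper bound comes from the competitor $\xi\cdot x$, and the lower bound from $|\xi|\le\langle|\nabla\ell_{Q,\xi}|\rangle_Q$ and (F1). Write
$$\ell_i=\ell_{Q,e_i},\qquad z_i=x_i-\ell_i,\qquad F_i=A\nabla\ell_i-w_Qa_Qe_i .$$

**Lemma 4.1.** *There are numbers $\beta_Q\ge0$ such that, for all $\phi\in W^{1,2}_w(Q)$,*
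$$\|z_i\|_Q\lesssim\beta_Qs_Q,\qquad\Big|\int_Q\phi F_i\,dx\Big|+\Big|\int_Q\phi\,(w-w_Q)\,dx\Big|\lesssim\beta_Qs_Q\,w(Q)\|\nabla\phi\|_Q.\tag{4.1}$$
*Moreover, summing over the dyadic subcubes of any cube $Q_0$,*
$$\sum_{Q\subset Q_0}\beta_Q^2\,w(Q)\lesssim w(Q_0).\tag{4.2}$$

*Proof.* Let $\mathcal D_j(Q)$ be the $j$-th generation of dyadic subcubes of $Q$. Let $\mathbb E_j$ be the corresponding conditional expectation with respect to $dw$. Let $\ell^j_\xi$ equal $\ell_{Q',\xi}$ on each $Q'\in\mathcal D_j(Q)$. Since $\ell^j_\xi-\ell_{Q,\xi}\in W^{1,2}_{w,0}(Q)$, its energy equals $N_j\xi\cdot\xi$, where
$$N_j=\sum_{Q'\in\mathcal D_j(Q)}w(Q')(a_{Q'}-a_Q).$$
In particular $N_j$ is positive semidefinite. Using the Hilbert–Schmidt norm, define
$$w(Q)\beta_{Q,j}^2=\operatorname{tr}N_j+\sum_{Q'\in\mathcal D_j(Q)}w(Q')\Big(|a_{Q'}-a_Q|^2+\Big|1-\frac{w_Q}{w_{Q'}}\Big|^2\Big),\qquad\beta_Q=\sum_{j\ge1}2^{-j}\beta_{Q,j}.$$

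*Proof of (4.1).* Write $\ell_i^j=\ell^j_{e_i}$. Poincaré's inequality with zero boundary values, on the cubes of $\mathcal D_j(Q)$, shows that $\ell_i^j\to x_i$ in $L^2$ and that
$$\|\ell_i^{j+1}-\ell_i^j\|_Q\lesssim2^{-j}s_Q(\beta_{Q,j}+\beta_{Q,j+1}).$$
Summing over $j\ge0$ gives the bound for $z_i$.

If $F\in L^2(Q,dw)$ and $\mathbb E_0F=0$, then Poincaré's inequality also gives
$$\Big|\int_Q\phi F\,dw\Big|=\Big|\sum_{j\ge1}\int_Q(\mathbb E_j\phi-\mathbb E_{j-1}\phi)\,\mathbb E_jF\,dw\Big|\lesssim s_Qw(Q)\|\nabla\phi\|_Q\sum_{j\ge1}2^{-j}\|\mathbb E_jF\|_Q .$$
Apply this to $F=1-w_Q/w$ and to $F=F_i/w$. On $Q'\in\mathcal D_j(Q)$, the corresponding functions $\mathbb E_jF$ are $1-w_Q/w_{Q'}$ and
$$\mathbb E_j\big[w^{-1}A\nabla(\ell_i-\ell_i^j)\big]+(a_{Q'}-a_Q)e_i+(1-w_Q/w_{Q'})\,a_Qe_i .$$
In both cases $\|\mathbb E_jF\|_Q\lesssim\beta_{Q,j}$. This proves (4.1).

*Proof of (4.2).* It suffices to show that $\sum_{Q\subset Q_0}\beta_{Q,j}^2w(Q)\lesssim j\,w(Q_0)$. Put
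$$\Sigma_k=\sum_{Q\in\mathcal D_k(Q_0)}w(Q)\big(\operatorname{tr}a_Q+|a_Q|^2\big)\in[0,Cw(Q_0)].$$
We have
$$\sum_{Q'\in\mathcal D_j(Q)}w(Q')|a_{Q'}-a_Q|^2=\sum_{Q'\in\mathcal D_j(Q)}w(Q')|a_{Q'}|^2-w(Q)|a_Q|^2-2\operatorname{tr}(a_QN_j),$$
and $\operatorname{tr}(a_QN_j)\ge0$. So the terms involving the matrices, summed over $Q\in\mathcal D_k(Q_0)$, total at most $\Sigma_{k+j}-\Sigma_k$. The sum over $k$ telescopes and is at most $Cj\,w(Q_0)$.

The remaining term is $w_Q^2\int_Q|(\mathbb E_j-\mathbb E_0)w^{-1}|^2dw$. Define principal cubes by starting from $Q_0$ and selecting, inside each principal cube $P$, the maximal dyadic cubes $P'$ with $w_{P'}>2w_P$. These cover at most half of the Lebesgue measure of $P$. By the $A_2$ condition they cover at most a fraction $1-c$ of $w(P)$. Hence $\sum_Pw(P)\lesssim w(Q_0)$.

If $P$ is the smallest principal cube containing $Q$, then $w_Q\le2w_P$. Each martingale difference of $w^{-1}$ occurs for at most $j$ cubes $Q$. By orthogonality, the cubes $Q$ attached to $P$ contribute at most
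$$4j\,w_P^2\int_Pw^{-1}dx\lesssim j\,w(P).$$
Summing over $P$ finishes the proof. ∎

Fix a radial $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$, $\varphi(0)>0$ and $\int\varphi\,dx=1$. Put $\varphi_t=t^{-d}\varphi(\cdot/t)$. For $X=(x,t)\in\mathbb R^{d+1}_+$ define
$$\bar w(X)=\varphi_t*w(x)\approx\langle w\rangle_{B(x,t)},\qquad dm=\bar w\,\frac{dx\,dt}t,\qquad I(X)=B(X,t/10)\subset\mathbb R^{d+1}.$$
For a matrix $a$, let $\Delta_a=\partial_t^2+\sum a_{ij}\partial_i\partial_j$. A *bump at $X$* is a function $\eta\in C_c^\infty(I(X))$ with $|\bar\nabla^k\eta|\le t^{-d-1-k}$ for $0\le k\le3$.

**Proposition 4.2.** *There are a smooth, symmetric, uniformly elliptic matrix field $a$ and a function $0\le\beta\lesssim1$ on $\mathbb R^{d+1}_+$ with the following properties.*

(a) *$\int_{B(x,r)\times(0,r)}\beta^2\,dm\lesssim w(B(x,r))$ for all $x$ and $r$.*

(b) *$t|\bar\nabla a|+t^2|\bar\nabla^2a|+t|\bar\nabla\log\bar w|\lesssim\beta$. Also $\partial_t\bar w=\operatorname{div}_x\omega$ for a smooth field $\omega$ with $|\omega|\lesssim\beta\bar w$.*

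(c) *Let $\eta$ be a bump at $X$ supported in $\frac12I(X)$. Suppose that $\int\eta\psi\,dY=0$ for every $\psi$ that solves the constant-coefficient equation $\Delta_{a(X)}\psi=0$ in $\frac34I(X)$. Then every solution $v$ satisfies*
$$\Big|\int\eta v\,dY\Big|\lesssim\beta(X)\,t\,\|\bar\nabla v\|_{I(X)} .$$

*Proof.* Take a smooth Whitney partition of unity $\{\chi_k\}$ subordinate to boundedly overlapping cylinders $B(x_k,t_k)\times(t_k/2,2t_k)$. Using finitely many shifted dyadic grids, choose cubes $Q_k\supset B(x_k,3t_k)$ with $s_{Q_k}\approx t_k$. Each cube is chosen a bounded number of times. Set
$$a=\sum_k\chi_ka_{Q_k},\qquad\beta=\sum_k\beta_{Q_k}1_{\operatorname{supp}\chi_k}.$$
Then (4.2) gives (a) and $\beta\lesssim1$.

(b) Let $X\in\operatorname{supp}\chi_k$ and $Q=Q_k$, so that $B(x,t)\subset Q$. By (4.1), $\bar w(X)=w_Q(1+O(\beta))$. Also $|\psi_t*w(x)|\le C_\psi\beta\bar w$ for each $\psi\in C_c^\infty(B(0,1))$ with integral zero. This gives the assertions about $\bar w$, with $\omega=-(y\varphi(y))_t*w$.

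Let $Q'$ be another of the cubes associated with $X$, with functions $\ell'_j$ and $z'_j$. Put $\phi=\varphi_t(x-\cdot)$, and let $c$ be the $w$-mean of $\ell_j'$ on $Q'$. Since $F_i$ is divergence free,
$$\int\phi\,A\nabla\ell_i\cdot\nabla\ell'_j=w_Qa_Qe_i\cdot\Big(e_j+\int z_j'\nabla\phi\Big)-\int(\ell_j'-c)F_i\cdot\nabla\phi=\bar w(X)\big((a_Q)_{ij}+O(\beta)\big).$$
The last step uses (4.1) and (F1). Exchanging the roles of the two cubes gives $|a_Q-a_{Q'}|\lesssim\beta(X)$. The bounds for the derivatives of $a$ follow, and so does $|a(X)-a_Q|\lesssim\beta(X)$.

(c) After a dilation and multiplication of $(w,A)$ by a constant, we may assume $t=1$ and $w_Q=1$. Normalize $\|\bar\nabla v\|_{I(X)}\le1$, and subtract a constant so that $\|v\|_{I(X)}\lesssim1$.

Let $\Gamma$ be the convolution of $\eta$ with the fundamental solution of $\Delta_{a(X)}$. By hypothesis, $\Gamma$ vanishes outside $\frac34I(X)$. So $\Gamma$ is a bounded multiple of a bump, and $\eta=\Delta_{a(X)}\Gamma$. Test the equation for $v$ with $\Gamma-\sum_iz_i\partial_i\Gamma$. The terms containing an undifferentiated $z_i$ are $O(\beta_Q)$. Therefore
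$$\iint\Big(w\,\partial_tv\,\partial_t\Gamma+\sum_i\partial_i\Gamma\,A\nabla\ell_i\cdot\nabla v\Big)=O(\beta_Q).$$
Since $A\nabla\ell_i$ is divergence free, the left side equals
$$-\iint v\Big(w\,\partial_t^2\Gamma+\sum_iA\nabla\ell_i\cdot\nabla\partial_i\Gamma\Big).$$
On each horizontal slice, apply (4.1) to the components of $v\,\bar\nabla^2\Gamma$. This replaces $w$ by $1$ and $A\nabla\ell_i$ by $a_Qe_i$, with total error $O(\beta_Q)$. Thus $\iint v\,\Delta_{a_Q}\Gamma=O(\beta_Q)$. Replacing $a_Q$ by $a(X)$ costs $O(\beta(X))$. ∎

We now mollify solutions by a kernel adapted to $a$. Fix a radial $\Phi\ge0$ on $\mathbb R^{d+1}$ that is smooth, is supported in the unit ball, and has integral one. For $Y=(y,s)$ and a positive definite matrix $\mathsf a$, put
$$k(X,Y,\mathsf a)=\frac{1}{(ct)^{d+1}\sqrt{\det\mathsf a}}\,\Phi\Big(\frac{\mathsf a^{-1/2}(y-x)}{ct},\frac{s-t}{ct}\Big),\qquad\tilde v(X)=\int k(X,Y,a(X))\,v(Y)\,dY .$$
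The structural constant $c$ is so small that $k(X,\cdot,a(X))$ is supported in $\frac14I(X)$.

**Lemma 4.3.** *Let $v$ be a solution and put $N(X)=\|\bar\nabla v\|_{I(X)}$. Then $\tilde v$ is smooth, and*
$$|\bar\nabla\tilde v|+t|\bar\nabla^2\tilde v|\lesssim N,\tag{4.3}$$
$$t|\Delta_a\tilde v|+t\big|\bar\nabla\big(\partial_t\tilde v-\widetilde{\partial_tv}\big)\big|\lesssim\beta N,\tag{4.4}$$
$$|v-\tilde v|\le(C\varepsilon^\gamma+C_\varepsilon\beta)\,tN\qquad(0<\varepsilon<1).\tag{4.5}$$

*Proof.* We have $\widetilde{\partial_tv}=-\int\partial_sk\,v\,dY$. Every derivative of $k$ of positive order, in any of its variables, has integral zero in $Y$. In the corresponding integrals we may subtract a constant from $v$ and use $\inf_c\langle|v-c|\rangle_{I(X)}\lesssim tN$. This gives (4.3). By Proposition 4.2(b), it also bounds every term in (4.4) in which a derivative falls on $a(X)$.

For fixed $\mathsf a$, the mean value property says that $\int k(X,Y,\mathsf a)\psi(Y)\,dY=\psi(X)$ when $\Delta_{\mathsf a}\psi=0$. Differentiate this in $X$ with $\mathsf a$ fixed, apply it also to $\partial_t\psi$, and then set $\mathsf a=a(X)$. We find that the kernels
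$$t^2\Delta_{\mathsf a}k\quad\text{and}\quad t^2\bar\nabla(\partial_t+\partial_s)k,$$
where $\Delta_{\mathsf a}$ and $\bar\nabla$ act on $X$, annihilate all such $\psi$. They are bounded multiples of bumps. Proposition 4.2(c) now bounds the remaining terms in (4.4).

Define $k^\varepsilon$ and $\tilde v^\varepsilon$ with $\varepsilon c$ in place of $c$. Proposition 4.2(c), applied to $k-k^\varepsilon$, gives $|\tilde v-\tilde v^\varepsilon|\le C_\varepsilon\beta tN$. By (F2), $|v-\tilde v^\varepsilon|\lesssim\varepsilon^\gamma tN$. This proves (4.5). ∎

## 5. Almost nonnegative functions

The next inequality replaces the subharmonicity argument of Stein and Weiss.

**Proposition 5.1.** *For every real $g\in L^1$ and every ball $B=B(x_0,r)$,*
$$P_r|g|(x_0)\lesssim\big\||g|+|R_0g|\big\|_{p,10B}+P_r(g^-)(x_0).\tag{5.1}$$

*Proof.* By (2.5), both sides are continuous on $L^1$, so we may assume $g\in L^1\cap L^2$. Replacing $g$ by $g+g^-1_{10B}$ produces errors bounded by $CP_r(g^-)(x_0)$, again by (2.5). So we may assume $g\ge0$ on $10B$. Rescale so that $B=B(0,1)$ and $w(B)=1$.

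By homogeneity, it suffices to prove $P_1|g|(0)\lesssim1$ when the right side of (5.1) is at most a small structural $\delta$.

**Step 1: the sawtooth.** Let
$$E=\big\{x\in B:M\big((|g|+|R_0g|)^p1_{10B}\big)(x)\le1\big\}.$$
For small $\delta$ we have $w(E)\ge\frac12$. Also $0\le g\le1$ almost everywhere on $E$. Fix $\tau_0\in(0,\frac14)$; no constant below depends on it. Put
$$\tau(x)=\tau_0+\operatorname{dist}(x,E),\qquad\Omega_k=\{(x,t):\tau(x)/k<t<k\}.$$
Then $\Omega_2\subset5B\times(0,2)$. Since $\tau$ is 1-Lipschitz,
$$X\in\overline{\Omega_1}\ \Rightarrow\ 2I(X)\subset\Omega_2,\qquad X\in\Omega_{1/8}\ \Rightarrow\ 2I(X)\subset\Omega_{1/2}.$$
If $(x,t)\in\Omega_2\setminus\Omega_{1/8}$, then $B(x,t/20)\times\{t\}\subset\Omega_4\setminus\Omega_{1/16}$. The latter set lies over $17B$ and meets each vertical line in a set of bounded $dt/t$-measure. By doubling and Fubini's theorem,
$$m(\Omega_2\setminus\Omega_{1/8})\lesssim\iint_{\Omega_4\setminus\Omega_{1/16}}\frac{dw\,dt}t\lesssim1.\tag{5.2}$$
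Proposition 4.2(a) gives $\int_{\Omega_2}\beta^2dm\lesssim1$.

Take a smooth nondecreasing $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Put
$$\chi(x,t)=\eta(t/\tau(x))\,(1-\eta(2t)).$$
This Lipschitz function is supported in $\overline{\Omega_1}$, equals $1$ on $\Omega_{1/2}$, and satisfies $t|\bar\nabla\chi|\lesssim1$.

Let $W=2+P_tg$. Since $g^-=0$ on $10B$, (2.3) gives $P_t(g^-)\lesssim\delta$ on $5B\times(0,2)$. So for small $\delta$,
$$1+P_t|g|\le W\le2+P_t|g|\quad\text{on }5B\times(0,2).\tag{5.3}$$
On $\Omega_2$ define
$$\alpha(X)=\frac{t\,\|\bar\nabla W\|_{I(X)}}{W(X)},\qquad J=\int_{\Omega_2}\alpha^2\,dm .$$
By (2.1) and (2.3), $\alpha\lesssim1$. Hence $J$ is finite, because $\tau_0>0$. Steps 2–4 show that $J\lesssim1$.

Choose $U(\cdot,1)$ with gradient $-R_0P_1g$, and put $U(\cdot,t)=U(\cdot,1)+\int_1^tW\,ds$. Then $U$ and $W=\partial_tU$ are solutions, and $\nabla U=-R_0P_tg$.

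If $(x,t)\in\Omega_2$, there is $y\in E$ with $B(x,2t)\subset B(y,4t)\subset10B$. So $\|R_0g\|_{p,B(x,2t)}\lesssim1$. Lemma 2.2, applied on each slice of $I(X)$, now gives
$$\|\bar\nabla U\|_{I(X)}\lesssim W(X)\qquad(X\in\overline{\Omega_1}).\tag{5.4}$$

**Step 2: an approximate Cauchy–Riemann system.** On $\overline{\Omega_1}$ put
$$u=\tilde U,\qquad Z=\tilde W\approx W,\qquad h=\log Z,\qquad\theta=\frac{\nabla u}Z,\qquad\sigma=t\big(|\bar\nabla\theta|+|\bar\nabla h|\big).$$
By (5.4) and Lemma 4.3, applied to $U$ and to $W$, we have $|\theta|+\sigma\lesssim1$ and
$$t|\Delta_au|+t|\bar\nabla(\partial_tu-Z)|\lesssim\beta Z,\qquad t^2|\Delta_aZ|\lesssim\alpha\beta Z.\tag{5.5}$$
Substituting $\nabla u=Z\theta$ in the first estimate gives
$$\partial_t\theta+\theta\,\partial_th=\nabla h+O(\beta/t),\qquad\partial_th+\sum a_{ij}\partial_i\theta_j+a\theta\cdot\nabla h=O(\beta/t).$$
Eliminating $\nabla h$, we get $(1+a\theta\cdot\theta)\,\partial_th=O(|\bar\nabla\theta|+\beta/t)$. Consequently
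$$\sigma\lesssim t|\bar\nabla\theta|+\beta.\tag{5.6}$$

Let $(\cdot,\cdot)_a$ and $|\cdot|_a$ denote the inner product and norm given by $\operatorname{diag}(a,1)$. Put $\rho=\Delta_au/Z$, so that $|\rho|\lesssim\beta/t$. We have
$$\Delta_a(Z\theta_j)=\Delta_a\partial_ju=\partial_j(Z\rho)-\sum_{k,l}(\partial_ja_{kl})\,\partial_k\partial_lu,$$
and $t|\nabla^2u|\lesssim\sigma Z$. With the second estimate in (5.5), this gives
$$\Delta_a\theta_j=-2(\bar\nabla h,\bar\nabla\theta_j)_a+\partial_j\rho+O\big(t^{-2}\beta(\sigma+\alpha)\big).\tag{5.7}$$

**Step 3: integration by parts.** Let $\Psi=\exp(K|\theta|^2)$. By (5.7),
$$\Delta_a\Psi=\Psi\Big[2K\sum_j|\bar\nabla\theta_j|_a^2+K^2\big|\bar\nabla|\theta|^2\big|_a^2-2K\big(\bar\nabla h,\bar\nabla|\theta|^2\big)_a\Big]+2K\Psi\,\theta\cdot\nabla\rho+O_K\big(t^{-2}\beta(\sigma+\alpha)\big).$$
Completing the square shows that the bracket is at least $2K\sum_j|\bar\nabla\theta_j|_a^2-|\bar\nabla h|_a^2$. By (5.6), we can fix a structural $K$ for which this is at least $t^{-2}(\sigma^2-C\beta^2)$. Then $1\le\Psi\lesssim1$ and $t|\bar\nabla\Psi|\lesssim\sigma$, and
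$$\sigma^2\le t^2\Delta_a\Psi-2Kt^2\Psi\,\theta\cdot\nabla\rho+C\beta(\beta+\sigma+\alpha).\tag{5.8}$$

Integrate (5.8) against $\chi\,dm$, and put $\mathcal E=1+\int\chi\beta(\sigma+\alpha)\,dm$. The last term contributes $O(\mathcal E)$. In the other two terms we integrate by parts. Every term in which a derivative falls on $\chi$ is $O(1)$, by (5.2).

For the second term, Proposition 4.2(b) gives
$$\iint t\chi\bar w\Psi\,\theta\cdot\nabla\rho\,dx\,dt=-\iint t\rho\,\operatorname{div}_x(\chi\bar w\Psi\theta)\,dx\,dt=O(\mathcal E).$$
In the first term, $\iint t\chi\bar w\,\Delta_a\Psi\,dx\,dt$, integrate by parts once. Derivatives of $a$ and $\bar w$ contribute $O(\int\chi\beta\sigma\,dm)$. The derivative of the factor $t$ contributes
$$-\iint\chi\bar w\,\partial_t\Psi=\iint\chi\Psi\operatorname{div}_x\omega+O(1)=-\iint\chi\,\omega\cdot\nabla\Psi+O(1)=O(\mathcal E).$$
Thus $\int\chi\sigma^2dm\lesssim\mathcal E$. By the Cauchy–Schwarz inequality and absorption,
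$$\int\chi\sigma^2\,dm\lesssim1+J^{1/2}.\tag{5.9}$$

**Step 4: from $Z$ back to $W$.** Let $X\in\Omega_{1/8}$. Use (F2), then the unweighted $L^1$ Poincaré inequality for $Z$, and then (4.5):
$$\alpha(X)\lesssim\frac{\big\langle t|\bar\nabla Z|+|W-Z|\big\rangle_{2I(X)}}{W(X)}\le\big\langle C\sigma+C\varepsilon^\gamma\alpha+C_\varepsilon\beta\big\rangle_{2I(X)}.$$
The density of $m$ is comparable to a constant on $2I(X)\subset\Omega_{1/2}$. Square, integrate over $\Omega_{1/8}$, and use (5.2) on the rest of $\Omega_2$. We obtain
$$J\le C\int\chi\sigma^2\,dm+C\varepsilon^{2\gamma}J+C_\varepsilon .$$
Fix $\varepsilon$ small and apply (5.9). Since $J$ is finite, $J\lesssim1$. By Fubini's theorem,
$$\iint_{\Omega_1}t\,|\bar\nabla\log W|^2\,dw\,dt\lesssim1.\tag{5.10}$$

**Step 5: conclusion.** Let $0<\nu<1$, and test the equation for $W$ with $t\chi W^{-1-\nu}$. We have $W\ge1$ on the support of $\chi$, and $\iint t|\bar\nabla\chi|^2dw\,dt\lesssim1$ by (5.2). So (5.10) bounds every term except the one in which the factor $t$ is differentiated. That term is therefore bounded too, uniformly in $\nu$. Hence
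$$\iint W^{-\nu}\,\partial_t\chi\,dw\,dt=\nu\iint\chi W^{-1-\nu}\,\partial_tW\,dw\,dt\le C\nu .$$
Now
$$\partial_t\chi=\tau^{-1}\eta'(t/\tau)(1-\eta(2t))-2\eta(t/\tau)\eta'(2t).$$
The first term is nonnegative, and for $x\in E$ it is a probability density on $[\tau_0,2\tau_0]$. The second is bounded and supported in $2B\times[\frac12,1]$, where $W\approx1+P_1|g|(0)$ by (5.3).

Let $\tau_0\to0$. Since $P_tg\to g$ in $L^2$, we obtain
$$\frac16\le\int_E(2+g)^{-\nu}\,dw\le C\nu+C\big(1+P_1|g|(0)\big)^{-\nu}.$$
Choose $\nu$ with $C\nu\le\frac1{12}$. Then $P_1|g|(0)\lesssim1$. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *There are structural constants $N\ge10$ and $\varepsilon>0$ with the following property. Let $g\in L^1$ be real, and let $B$ be a ball with $\|g\|_{1,B}=\lambda>0$ and $\|g\|_{1,sB}\le\lambda$ for all $s\ge1$. Then at least one of the following holds:*

(i) *$\int_{NB}g^+dw\ge\varepsilon\lambda w(B)$ and $\int_{NB}g^-dw\ge\varepsilon\lambda w(B)$;*

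(ii) *$\lambda^pw(B)\lesssim\int_{10B}(|g|+|R_0g|)^p\,dw$.*

*Proof.* Suppose (i) fails. Changing the sign of $g$ if necessary, we have $\int_{NB}g^-dw<\varepsilon\lambda w(B)$. Write $B=B(x,r)$. By (2.3),
$$P_r|g|(x)\ge c\lambda,\qquad P_r(g^-)(x)\le C(\varepsilon+N^{-1})\lambda .$$
For small $\varepsilon$ and large $N$, Proposition 5.1 gives (ii). ∎

**Proposition 6.2.** *For every $f\in L^1$, we have $\|\mathcal M_0f\|_1\lesssim\|f\|_1+\|R_0f\|_1$.*

*Proof.* We may assume that $f$ is real and that $F=|f|+|R_0f|$ is integrable. For $\lambda>0$ define
$$K(\lambda)=\inf\big\{\|f-b\|_1+\lambda^{1-p}\mathcal C(b):b\in L^1\text{ real}\big\}.$$
This function is nondecreasing, and $0\le K\le\|f\|_1$.

Let $\vartheta\in(0,1)$ be a small structural constant, chosen below. Fix $\lambda,\delta>0$, and choose $b$ within $\delta$ of the infimum defining $K(\lambda)$. Put
$$g=f-b,\qquad\Theta=K(\lambda)-K(\vartheta\lambda)+\delta .$$
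Using the same $b$ as a competitor for $K(\vartheta\lambda)$ gives
$$(1-\vartheta^{1-p})\,\lambda^{1-p}\mathcal C(b)\le\Theta.\tag{6.1}$$

For each $x$ with $Mg(x)>\lambda$, take the largest ball centred at $x$ on which the $w$-average of $|g|$ is at least $\lambda$. It exists because $w(\mathbb R^d)=\infty$, and it satisfies the hypotheses of Lemma 6.1. Let $O$ be a compact subset of $\{Mg>\lambda\}$. Vitali's lemma gives finitely many such balls $B_j$ with the $NB_j$ disjoint and $w(O)\lesssim\sum_jw(B_j)$. Split this sum as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ runs over the balls satisfying (i).

*The sum $\Sigma_1$.* For each ball satisfying (i), choose $c_j^\pm\in(0,1]$ with $c_j^\pm\int_{NB_j}g^\pm dw=\varepsilon\lambda w(B_j)$. Let $b'$ be the sum of the functions
$$(c_j^+g^+-c_j^-g^-)\,1_{NB_j}.$$
Each of them has integral zero. Their supports are disjoint, so by (2.4),
$$\|g-b'\|_1=\|g\|_1-2\varepsilon\lambda\Sigma_1,\qquad\mathcal C(b')\le C_1\lambda^p\Sigma_1,$$
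with $C_1$ structural. Choose $\vartheta$ so that $C_1\vartheta^{1-p}\le\varepsilon$. Using $b+b'$ as a competitor for $K(\vartheta\lambda)$ gives
$$\varepsilon\lambda\Sigma_1\le\Theta.\tag{6.2}$$

*The sum $\Sigma_2$.* The remaining balls satisfy (ii), and the balls $10B_j$ are disjoint. Since $|b|\le\mathcal M_0b$ almost everywhere,
$$\lambda^p\Sigma_2\lesssim\sum_j\int_{10B_j}F^p\,dw+\mathcal C(b),$$
where the sum is over these balls. The set $\{F\le c\lambda\}$ contributes at most $Cc^p\lambda^p\Sigma_2$, which is absorbed for a small structural $c$. Thus
$$\lambda^p\Sigma_2\lesssim\int_{\{F>c\lambda\}}F^p\,dw+\mathcal C(b).\tag{6.3}$$

Since $\mathcal M_0f\le CMg+\mathcal M_0b$, we have
$$w\{\mathcal M_0f>(C+1)\lambda\}\le w\{Mg>\lambda\}+\lambda^{-p}\mathcal C(b).$$
Combine (6.1)–(6.3), take the supremum over $O$, and let $\delta\to0$. The result is
$$w\{\mathcal M_0f>(C+1)\lambda\}\lesssim\lambda^{-p}\int_{\{F>c\lambda\}}F^p\,dw+\frac{K(\lambda)-K(\vartheta\lambda)}\lambda .$$
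Integrate over $\lambda\in(0,\infty)$. The first term gives $C\|F\|_1$, because $p<1$. The second gives at most $\log(1/\vartheta)\|f\|_1$, because $K$ is monotone and bounded by $\|f\|_1$. ∎

**End of the proof of Theorem A.** Let $f\in L^1(D,dw)$. Recall that $R_Lf=R_0Sf$. By Theorem B and Proposition 6.2,
$$\|\mathcal M_Lf\|_1\lesssim\|f\|_1+\|\mathcal M_0Sf\|_1\lesssim\|f\|_1+\|Sf\|_1+\|R_0Sf\|_1\lesssim\|f\|_1+\|R_Lf\|_1 .$$
Conversely, $\|f\|_1\le\|\mathcal M_Lf\|_1$ by strong continuity. Lemma 2.1 and Theorem B then give
$$\|R_Lf\|_1\lesssim\|\mathcal M_0Sf\|_1\lesssim\|\mathcal M_Lf\|_1+\|f\|_1\lesssim\|\mathcal M_Lf\|_1 .$$
All constants depend only on $d$, $\Lambda$ and $[w]_{A_2}$. ∎
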